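\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}
\title{From Braids to Foldings:\\ Recognizing Quasipositivity Is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Recognizing Quasipositivity Is NP-Hard}
\institute{}
\maketitle

\begin{abstract}
A braid is quasipositive if it is a product of conjugates of the standard
generators. In a free group, Blank's work on self-overlapping curves reduces
the analogous property to the existence of a \emph{folding}, which a dynamic
program can find. Orevkov gave a similar criterion for braids on three strands.
We settle the question of whether an efficient test exists for more strands.
Recognizing quasipositive $n$-braids is NP-hard for every fixed $n\ge5$. For
$4$-braids of length $N$, no algorithm runs in time $N^{o(\log N)}$ unless the
exponential time hypothesis fails. Under this hypothesis, a polynomial-time
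algorithm therefore exists exactly when $n\le3$. The proofs carry cable systems
and Blank cuts from the plane to the curve graph. We also show that it is
NP-hard to decide whether a knot is quasipositive, and whether a contact
$3$-manifold is Stein fillable.
\end{abstract}

\section{Introduction}

A \emph{band} in the braid group $B_n$ is a conjugate of a standard generator,
and a product of bands is \emph{quasipositive}. Rudolph~\cite{rudolph} and
Boileau and Orevkov~\cite{bo} proved that the closures of quasipositive braids
are exactly the links that bound pieces of complex curves in the $4$-ball.
Orevkov~\cite{ore99} reduced questions about the ovals of real plane curves to
the quasipositivity of explicit braids. This gives a practical reason to want a
fast test.

Efficient tests are known only in special cases. Orevkov characterized the
quasipositive $3$-braids by deleting letters from a normal form~\cite{ore04}.
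He later gave polynomial-time algorithms for products of two bands in $B_n$ and
for products of three bands in $B_4$~\cite{ore15a,ore15b}. Recently, Kegel and
Ren~\cite{kr} reduced the quasipositivity of a link to that of finitely many
braids. To our knowledge, no polynomial-time algorithm and no hardness result
has been published for any $n\ge4$. Related problems are known to be hard, such
as finding shortest braid words~\cite{pr} and testing products of conjugacy
classes in a free group~\cite{klmt}. Those proofs let the number of strands or
the conjugacy classes grow with the input. Here both are fixed.

In a free group, quasipositivity is a question about plane curves.
Blank~\cite{blank} drew a \emph{cable} from each face of a curve to infinity,
and detected self-overlapping curves by pairing inverse letters in the
resulting word. Nie~\cite{nie} used non-crossing pairings, or \emph{foldings},
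to compute minimum homotopy area. Chang, Fasy, McCoy, Millman, and
Wenk~\cite{cfmmw} joined the two views. They showed that the cables may be
redrawn as shortest paths without changing the answer, and that each pairing is
a \emph{Blank cut}, which splits the problem into two smaller ones. We take
this idea as our starting point. The obstacle is that a braid group has
relations, so the letters of a braid word need not cancel in pairs.

\subsection{Our Contributions}

We construct braids of polynomial length that do have to cancel in pairs.
Using shortest cables and Blank cuts, we show that every short factorization of
a word in these braids yields a folding (Section~\ref{sec:words}). We then use
the choice between two foldings as a switch (Section~\ref{sec:switch}) and wire
switches into an instance of 3SAT (Section~\ref{sec:schedule}). It follows that
quasipositivity is NP-hard for each $n\ge5$, and has no $N^{o(\log N)}$-time
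algorithm for $n=4$ under the exponential time hypothesis
(Section~\ref{sec:hard}). The same method proves NP-hardness for
quasipositivity of knots of braid index five, and for Stein fillability of open
books whose page is a sphere with six holes (Section~\ref{sec:apps}). For
$n\ge4$ our results are lower bounds only, and we do not know whether the case
$n=4$ is NP-hard.

Several ingredients come from elsewhere. That small cancellation words behave
like variables goes back to Merzlyakov~\cite{merz}; see Andr\'e and
Fruchter~\cite{af} for acylindrically hyperbolic groups. We need a version with
polynomial bounds. Ol'shanskii~\cite{olsh} used shortest systems of cuts for
diagrams over hyperbolic groups. Path and subset problems in products of free
groups are known to be hard~\cite{fnu,lz}, and our reductions adapt the ideas
used there. Lower bounds of the form $N^{\Omega(\log N)}$ were obtained from the
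hyperbolic plane by Kisfaludi-Bak~\cite{kb}.

\section{Background}

This section fixes notation and states the tools we import. For basic facts on
mapping class groups see~\cite{primer}. The number of strands is always fixed,
and constants may depend on it. The \emph{exponential time hypothesis} (ETH)
implies that 3SAT on $v$ variables cannot be solved in time
$2^{o(v)}$~\cite{ipz}.

\subsection{Braids and Bands}

Braids are given as words in the generators $\sigma_1,\dots,\sigma_{n-1}$, all
of which are conjugate to $\sigma:=\sigma_1$. Let $e(\beta)$ be the
\emph{exponent sum} of $\beta$. Any factorization of $\beta$ into bands has
$e(\beta)$ factors; the empty product is allowed. For $n\ge3$ the center of
$B_n$ is generated by the full twist $\Delta^2$, a positive word of length
$n(n-1)$. Put $G=B_n/\langle\Delta^2\rangle$. If the image of $\beta$ in $G$ is
a product of $k$ bands, then $\beta$ is a product of $k$ bands and a power of
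$\Delta^2$. Hence
\begin{equation}\label{eq:mod}
 k\equiv e(\beta)\pmod{n(n-1)},
\end{equation}
and $\beta$ is quasipositive if $k\le e(\beta)$.

\subsection{The Curve Graph}\label{sec:graph}

The group $B_n/\langle\Delta^2\rangle$ has finite index in the mapping class
group of a sphere with $n+1$ punctures. Here and in Section~\ref{sec:words},
$G$ may be any finite-index subgroup of the mapping class group of a sphere
with at least five punctures. We fix a finite generating set of $G$ and a
finite set $\mathcal C\subset G$. For braids, $\mathcal C=\{\sigma\}$.

The \emph{curve graph} $X$ has a vertex for each isotopy class of essential,
non-peripheral simple closed curves, and edges join disjoint curves. It is
Gromov hyperbolic~\cite{mm}, and the action of $G$ is cobounded,
non-elementary, and acylindrical~\cite{bowditch}. A finite normal subgroup of
$G$ commutes with a power of every Dehn twist. It therefore fixes every curve
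and is trivial. So the following theorem, proved by Maher and Sisto for random
subgroups, applies to $G$; see also~\cite[Theorem~6.14]{dgo}.

\begin{theorem}[Separated Free Subgroup~\cite{ms}]\label{thm:free}
Suppose $G$ acts acylindrically and non-elementarily on a countable hyperbolic
graph with base vertex $o$, and has no nontrivial finite normal subgroup. Then
$G$ has a free subgroup $F=\langle\varphi,\psi\rangle$ of rank two whose orbit
map is a quasi-isometric embedding, with the following property. For each $R$
there is an $R'$ such that, for all $g\notin F$, the $R$-neighborhoods of $Fo$
and $gFo$ meet in a set of diameter at most $R'$.
\end{theorem}

Let $Y$ be the set of elements that move $o$ by at most a large constant. We
choose the constant so that $Y$ contains $\mathcal C$, $\varphi$, $\psi$, and
the generators of $G$, and so that the Cayley graph $\Gamma$ of $G$ with
respect to $Y$ is equivariantly quasi-isometric to $X$. Then $\Gamma$ is
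hyperbolic, and the conclusions of Theorem~\ref{thm:free} hold in $\Gamma$.
Distances $d$ are measured in $\Gamma$.

For a constant $\kappa$, two directed geodesic segments $\alpha,\alpha'$ of the
same length $\lambda$ are \emph{antiparallel} if
$d(\alpha(t),\alpha'(\lambda-t))\le\kappa$ for $t=0,\dots,\lambda$.

\begin{lemma}[Antiparallel Sides]\label{lem:anti}
There is an integer $\kappa\ge1$ with the following property. In any cyclically
oriented geodesic polygon in $\Gamma$ with at most $s$ sides, each side of
length $L$ has a subsegment of length at least $L/s-\kappa$ that is
antiparallel to a subsegment of another side.
\end{lemma}

\begin{proof}
Let the side run from $p$ to $q$, and put
$t(z)=\frac12(d(p,z)+d(p,q)-d(z,q))$. The other sides lead from $q$, where
$t=L$, to $p$, where $t=0$. So one of them, from $z$ to $z'$, has
$t(z)-t(z')\ge L/s$. In a tree, this side would run backwards along $[p,q]$
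from position $t(z)$ to position $t(z')$. By tree approximation for the four
points $p,q,z,z'$~\cite[Chapter~2]{gh}, the same holds in $\Gamma$ up to an
error that depends only on the hyperbolicity constant. \qed
\end{proof}

\subsection{Commuting Twists}\label{sec:raag}

Let $A_r$ be the group with one generator for each vertex of an $r$-cycle,
whose relations say that adjacent generators commute. Thus
$A_4=F_2\times F_2$.

\begin{theorem}[Powers of Twists~\cite{koberda}]\label{thm:koberda}
Given finitely many distinct vertices of $X$, sufficiently high powers of their
Dehn twists generate a group whose defining relations are that twists about
disjoint curves commute.
\end{theorem}

Place the punctures of a disk on a line, and name a round curve by the
punctures it encloses. For $n\ge5$, the disjointness graph of the curves $12$,
$45$, $23$, $1234$ is a $4$-cycle. For $n=4$, that of $12$, $123$, $23$, $234$,
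$34$ is a $5$-cycle. The commutation relations hold already in $B_n$. So we may
fix embeddings $A_4\le B_n$ for $n\ge5$, and $A_5\le B_4$.

\section{From Braids to Words}\label{sec:words}

In this section we build long elements of $G$ that act like the letters of a
Blank word. We first define foldings for such words, then construct the
elements, and then find the Blank cuts.

\subsection{Templates and Foldings}

A \emph{template} $W$ is a cyclic word in the generators of $G$, their
inverses, and formal \emph{letters} $x_i^{\pm1}$. Its \emph{size} is its
length. We write $W(u)$ for the result of substituting elements $u_i\in G$ for
the letters $x_i$.

Write $W$ around a disk. A \emph{pairing} is a chord joining an occurrence of
some $x_i$ to an occurrence of $x_i^{-1}$. A \emph{complete folding} is a set
of disjoint pairings that uses every occurrence of every letter. The chords
divide the disk into \emph{regions}, and the generators around a region spell
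its \emph{region word}. For example, $x\,g\,x^{-1}h\,x\,g'x^{-1}h'$ has two
complete foldings. One has region words $g$, $g'$, $hh'$, and the other has
$gg'$, $h$, $h'$.

A cyclic word defines an element only up to conjugacy. This causes no trouble,
because a product of conjugacy classes is closed under conjugation and does not
depend on the order of the classes.

\subsection{Long Words}

Let $K$ be a large constant. Given $M\ge1$, put $P=KM^3$ and $\lambda=5MP$, and
define the \emph{long words for $M$} by
\[
 u_i=\prod_{j=1}^{P}\varphi^{\,iP+j}\,\psi,\qquad 1\le i\le M.
\]
Each has length $O(M^7)$ and can be written down in polynomial time. Let $U_i$
be a geodesic in $\Gamma$ from $1$ to $u_i$. These geodesics appear only in the
proofs.

\begin{lemma}[Small Overlaps]\label{lem:overlap}
If $K$ is large enough, the following hold for every $M$.
\begin{enumerate}
\item[(a)] We have $\lambda>2\kappa+1$, and each $U_i$ has length at least
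$100M^2(\lambda+\kappa)$.
\item[(b)] If two vertices of $gU_i$ at distance $\lambda$ both lie within
$\kappa$ of $g'U_j$, then $i=j$ and $g=g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The length of $u_i$ in $F$ is at least $P^2=KM^3P$, and $F$ is
quasi-isometrically embedded. For $K\ge\kappa$ we have
$100M^2(\lambda+\kappa)\le600M^3P$. This gives~(a).

Let $T_i$ be the segment from $1$ to $u_i$ in the Cayley tree of $F$. It is a
uniform quasi-geodesic in $\Gamma$, so it lies at bounded Hausdorff distance
from $U_i$. Under the hypothesis of~(b), two vertices of $gT_i$ at distance at
least $\lambda-O(1)$ lie within $O(1)$ of $g'T_j$. These constants do not depend
on $K$ or $M$. For large $K$, Theorem~\ref{thm:free} gives $gF=g'F$, so the two
segments lie in the same tree. That tree is quasi-isometrically embedded, so
the segments share a subsegment of length at least
$\lambda-O(1)\ge2(M+1)P+2$.

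Both words are positive, so they traverse this subsegment in the same
direction. No exponent of $\varphi$ exceeds $(M+1)P$, so the subsegment
contains a subword $\psi\varphi^a\psi$. Such a subword occurs at only one
position in only one of the words $u_1,\dots,u_M$. Hence $i=j$ and $g=g'$. \qed
\end{proof}

\subsection{Cable Systems and Blank Cuts}

Let $C_1,\dots,C_k$ be the conjugacy classes of $c_1,\dots,c_k\in\mathcal C$,
and let $\Sigma$ be a disk with $k$ holes. Label the boundary of the $j$th hole
by one edge $c_j$. Subdivide the outer boundary so that it spells the template
$W$, with each $x_i$ replaced by the word over $Y$ that labels $U_i$. All
boundary circles are read counterclockwise.

A \emph{cable system} is a finite graph embedded in $\Sigma$ that meets
$\partial\Sigma$ only in boundary vertices and cuts $\Sigma$ into disks, called
\emph{faces}. Its directed edges, the \emph{cables}, are labeled by elements of
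$G$, and the boundary of every face must read $1$. The \emph{cost} of the
system is the sum of $d(1,g)$ over the cable labels $g$.

A cable system exists if and only if $W(u)\in C_1\cdots C_k$. Given a
factorization, draw one cable from the outer boundary to each hole and label it
by the conjugator. Conversely, a cable system defines a homomorphism
$\pi_1(\Sigma)\to G$, and the outer boundary is a product of loops around the
holes. As in~\cite{cfmmw}, we are thus free to redraw the cables. We call a
cable system \emph{shortest} if it has minimum cost and, subject to that, the
fewest cables.

\begin{lemma}[Shortest Cables]\label{lem:short}
A shortest cable system has one face and at most $2k$ cables. Lift the boundary
of that face to a closed path in $\Gamma$, using geodesics for the cables. Then
no segment of length $2\kappa+1$ on a cable is antiparallel to a segment of the
path that lies on the outer boundary.
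\end{lemma}

\begin{proof}
A cable between two different faces can be deleted, so there is one face.
Collapsing each boundary circle to a point therefore turns the cables into a
tree on a sphere, with $k+1$ marked vertices. An unmarked vertex of degree one
can be deleted. At an unmarked vertex of degree two, the cables can be merged
without raising the cost. So all unmarked vertices have degree at least three,
and the tree has at most $2k$ edges.

Suppose a segment $\alpha'$ of a cable is antiparallel to a segment $\alpha$ of
the outer boundary, both of length $2\kappa+1$. Subdivide the cable at the ends
of $\alpha'$, which does not change the cost. Inside the face, draw a new cable
from the end of $\alpha$ to the start of $\alpha'$, and another from the end of
$\alpha'$ to the start of $\alpha$. They do not cross. The lifted path gives
them labels of length at most $\kappa$ for which all three new faces read $1$.
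The middle face is a quadrilateral bounded by $\alpha$, $\alpha'$, and the new
cables. The other side of $\alpha'$ lies in a different face, so we may delete
$\alpha'$. The cost has changed by at most $2\kappa-(2\kappa+1)<0$, a
contradiction. \qed
\end{proof}

\begin{theorem}[Factorization to Folding]\label{thm:fold}
Let $u$ be the long words for $M$, let $W$ be a template of size at most $M$ in
the letters $x_1,\dots,x_M$, and let $0\le k\le M$. Suppose
$W(u)\in C_1\cdots C_k$. Then $W$ has a complete folding, and the $k$ classes
can be distributed among its regions, so that each region word lies in the
product of the classes it receives.
\end{theorem}

\begin{proof}
We induct on the number of occurrences of letters. If there are none, the empty
folding works. Otherwise take a shortest cable system and lift its face to
$\Gamma$. The lift is a geodesic polygon with at most $4M$ sides from cables
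and at most $M$ from holes. The outer boundary consists of at most $M$
geodesics, cut further by at most $4M$ cable ends. So there are at most $10M$
sides in all.

Fix an occurrence of some $x_i^{\pm1}$. By Lemma~\ref{lem:overlap}(a), it
contains a side of length at least $10M(\lambda+\kappa)$. By
Lemma~\ref{lem:anti}, that side has a subsegment $\alpha$ of length $\lambda$
antiparallel to a subsegment $\alpha'$ of another side. The other side is too
long to be a generator or a hole, and by Lemma~\ref{lem:short} it is not a
cable. So it belongs to an occurrence of some $x_j^{\pm1}$.

Now $\alpha$ lies on a translate $gU_i$ and $\alpha'$ on a translate $g'U_j$.
Lemma~\ref{lem:overlap}(b) gives $i=j$ and $g=g'$. Antiparallel segments of
length greater than $2\kappa+1$ on one geodesic run in opposite directions and
share an interior vertex. So one occurrence is $x_i$ and the other is
$x_i^{-1}$, and we can write $W=x_iW_1x_i^{-1}W_2$.

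The shared vertex corresponds to two points of the outer boundary, at the same
position in the two copies of $U_i$. Join them by an arc inside the face. This
arc is our \emph{Blank cut}, and its label is $1$. It divides $\Sigma$ into two
disks with holes, each carrying a cable system. If the shared vertex splits the
label of $U_i$ as $U'U''$, their outer boundaries read
\[
 U''\,W_1(u)\,(U'')^{-1}\qquad\text{and}\qquad (U')^{-1}\,W_2(u)\,U'.
\]
Hence each of $W_1(u)$ and $W_2(u)$ lies in the product of the classes of the
holes on its side. Apply the induction hypothesis to $W_1$ and $W_2$ with the
same $M$. Their foldings and the new pairing form a complete folding of $W$,
whose regions are those of $W_1$ together with those of $W_2$. \qed
\end{proof}

\begin{corollary}[Long Words are Free]\label{cor:free}
If $W$ is as above and $W(u)=1$, then $W$ is trivial in the free product
$G*F(x_1,\dots,x_M)$.
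\end{corollary}

\begin{proof}
Take $k=0$. Every region word is trivial, so we can cancel the pairings one at
a time, starting from the innermost. \qed
\end{proof}

\section{Foldings and Satisfying Assignments}

We now reduce 3SAT to quasipositivity through an intermediate problem. A
\emph{braid network} is a directed acyclic multigraph with distinct vertices
$s$ and $t$, whose edges are labeled by braid words. A \emph{trivial path} is a
path from $s$ to $t$ whose labels multiply to $1$.

\subsection{Foldings as Switches}\label{sec:switch}

Throughout this subsection $n\ge4$. We first replace the choice of a path by a
sequence of independent binary choices.

\begin{lemma}[Paths to Subsets]\label{lem:subset}
Given a braid network, one can compute in polynomial time two bands $c_s,c_t$
and braids $p_1,q_1,\dots,p_m,q_m$, each a product of two bands, with the
following property. For $I\subseteq\{1,\dots,m\}$ put
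\[
 \beta_I=c_s\Big(\prod_{i\in I}p_iq_i^{-1}\Big)c_t^{-1},
\]
with the factors in increasing order. If there is a trivial path, then some
$\beta_I$ is trivial in $B_n$. If some $\beta_I$ is trivial in $G$, then there
is a trivial path.
\end{lemma}

\begin{proof}
Subdivide the edges so that each label is $1$, a generator, or an inverse
generator. Record the exponent sum read so far by replacing each vertex $v$
with pairs $(v,a)$, where $|a|$ is at most the number of edges. An edge from
$v$ to $w$ with label $h$ becomes edges from $(v,a)$ to $(w,a+e(h))$ with
labels $\sigma^ah\sigma^{-a-e(h)}$. The new terminals are $(s,0)$ and $(t,0)$.
The new paths between the terminals correspond to the old ones of exponent sum
zero, and have the same labels. Every new edge label is a band times the
inverse of a band.

Number the edges of the new network $1,\dots,m$ in topological order of their
tails. For each vertex $v$ take a letter $x_v$ and put
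$c_v=x_v\sigma x_v^{-1}$. If edge $i$ runs from $v$ to $w$ and has label
$b\,(b')^{-1}$ with $b,b'$ bands, put
\[
 q_i=b'c_v,\qquad p_i=(c_v^{-1}b\,c_v)(q_i^{-1}c_wq_i),\qquad
 \text{so that}\quad p_iq_i^{-1}=c_v^{-1}\,b\,(b')^{-1}c_w .
\]
Each $\beta_I$ is now a template of polynomial size. Let $M$ bound these sizes
and the number of letters, and substitute the long words for $M$, using fixed
lifts of $\varphi$ and $\psi$ to $B_n$.

If $I$ is the edge set of a path from $s$ to $t$, then $\beta_I$ telescopes to
the label of the path. This proves the first claim.

Suppose $\beta_I$ is trivial in $G$. By Corollary~\ref{cor:free}, its template
is trivial in the free product. There, the subgroups $G$ and $x_vGx_v^{-1}$
generate their free product. Project to the factor $x_vGx_v^{-1}$. Since
$\sigma$ has infinite order in $G$, the total exponent of $c_v$ in $\beta_I$ is
zero. This holds for every $v$, so $I$ is a unit flow from $s$ to $t$. The
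network is acyclic, so $I$ is a path. Its label is central and has exponent sum
zero, hence is trivial. \qed
\end{proof}

\begin{theorem}[Paths to Braids]\label{thm:switch}
Given a braid network over $B_n$, one can compute in polynomial time an
$n$-braid that is quasipositive if and only if the network has a trivial path.
\end{theorem}

\begin{proof}
Take the braid words from Lemma~\ref{lem:subset}. With new letters
$x_1,\dots,x_m$, define the \emph{switches} $S_i$ and the template $W$ by
\[
 S_i=(x_i\sigma x_i^{-1})\,p_i\,(x_i\sigma^{-1}x_i^{-1})\,q_i\,
 (x_i\sigma x_i^{-1}),\qquad
 W=c_s\Big(\prod_{i=1}^mS_i\,q_i^{-1}\Big)c_t^{-1}.
\]
Let $u$ be the long words for the size of $W$, and output $\beta=W(u)$. We have
$e(\beta)=3m$.

Write $z$ for the band $u_i\sigma u_i^{-1}$ and drop the index $i$. Then
\[
 S(u)=z\,(pz^{-1}qzp^{-1})\cdot p=(zpz^{-1})(qzq^{-1})\cdot q .
\]
So a switch is a quasipositive braid times $p$, and also a quasipositive braid
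times $q$. Quasipositive factors can be moved to the front by conjugating them.
Hence, for every $I$, the braid $\beta$ is a quasipositive braid times
$\beta_I$. If the network has a trivial path, then $\beta$ is quasipositive.

Conversely, suppose $\beta$ is a product of $3m$ bands.
Theorem~\ref{thm:fold} gives a complete folding of $W$ and distributes the
bands among its regions. The six letters of a switch must be paired with one
another. Numbering them from left to right, there are five ways to do so. Each
creates three inner regions and leaves a subword to the outer region, which is
common to all switches.
\begin{center}
\renewcommand{\arraystretch}{1.15}\setlength{\tabcolsep}{7pt}
\begin{tabular}{cccc}
\hline
pairings & inner region words & left outside & inner bands, at least\\
\hline
$12,\ 36,\ 45$ & $\sigma,\ 1,\ q$ & $p$ & $3$\\
$14,\ 23,\ 56$ & $1,\ p,\ \sigma$ & $q$ & $3$\\
$16,\ 23,\ 45$ & $\sigma,\ p,\ q$ & $1$ & $5$\\
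$12,\ 34,\ 56$ & $\sigma,\ \sigma^{-1},\ \sigma$ & $pq$ & $13$\\
$16,\ 25,\ 34$ & $\sigma^2,\ pq,\ \sigma^{-1}$ & $1$ & $17$\\
\hline
\end{tabular}
\end{center}
The last column follows from Equation~\eqref{eq:mod}, because $n(n-1)\ge12$.
Only $3m$ bands are available. So every switch is folded as in one of the first
two rows, and the outer region receives no band. Its word is therefore trivial
in $G$. That word is $\beta_I$, where $I$ is the set of switches folded as in
the first row. By Lemma~\ref{lem:subset}, the network has a trivial path. \qed
\end{proof}

\subsection{Storing an Assignment in a Braid}\label{sec:schedule}

A path in a small network cannot remember a truth assignment. We store the
assignment in the exponents of commuting braids instead.

A \emph{schedule of width $r$ with $q$ rounds} consists of \emph{cells} $z$,
each with a braid word $g_z$, and a sequence of events in which each cell is
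opened once and closed once later. The sequence begins with $r$ openings and
ends with $r$ closings. In between are \emph{transfers}, each a closing followed
by an opening. Two cells are \emph{linked} if their events alternate. We
require the following.
\begin{enumerate}
\item[(i)] The braids of linked cells commute.
\item[(ii)] For each cell $z$, the group generated by all the braids has a
homomorphism to $\mathbb Z$ that is nonzero on $g_z$ and zero on the braids of
the other cells.
\item[(iii)] The transfers are divided into $q$ consecutive \emph{rounds}, and
every cell that is open at the start of a round is closed during that round.
\end{enumerate}
The \emph{size} of a schedule is the total length of its words.

\begin{lemma}[Formulas to Paths]\label{lem:sat}
Suppose we are given a 3SAT formula with $q$ clauses and at most $rb$
variables, and a schedule of width $r$ with $q$ rounds. In time polynomial in
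$2^b$ and the size of the schedule, one can build a braid network that has a
trivial path if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
Split the variables into $r$ blocks of at most $b$ variables, and encode an
assignment to a block by an integer $0\le y<2^b$. Give one block to each of the
first $r$ cells. In a transfer, the opened cell inherits the block of the
closed cell. By~(iii), every block is transferred in every round.

A path in the network follows the schedule and chooses a value $y$ at each
step. An initial opening of $z$ has label $g_z^{\,y}$, a transfer from $z$ to
$z'$ has label $g_z^{-y}g_{z'}^{\,y}$, and a final closing of $z$ has label
$g_z^{-y}$. A vertex records the position in the schedule and one flag. During
round $j$, the flag is set when a transferred value satisfies a literal of
clause $j$. A path may leave a round only with the flag set, and the flag is
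then cleared.

If a path has trivial label, then by~(ii) every cell is closed with the value
it was opened with. So each block has one value throughout, and these values
satisfy every clause.

Conversely, a satisfying assignment gives a path on which each cell contributes
two mutually inverse factors. Take a cell whose two events are closest
together. Every event between them belongs to a cell linked with it, so its two
factors cancel by~(i). Repeating this shows that the label is trivial. \qed
\end{proof}

With five strands there is a schedule of polynomial size.

\begin{lemma}[Two Stacks]\label{lem:stacks}
A schedule in $A_4=F_2\times F_2$ of width $r$ with $q$ rounds can be built in
time polynomial in $r$ and $q$.
\end{lemma}

\begin{proof}
Take generations $0,\dots,q$ of $r$ cells each, and begin by opening
generation~$0$. Round $j$ closes generation $j-1$ in the reverse of its opening
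order, and opens a cell of generation $j$ after each closing. Finally, close
generation $q$ in the reverse of its opening order. Linked cells belong to
consecutive generations.

If $a,a'$ is a basis of $F_2$, the elements $(a')^ia(a')^{-i}$ freely generate
a subgroup. Give the cells distinct elements of this form, in the first factor
for even generations and in the second for odd ones. Conditions (i)--(iii)
follow. \qed
\end{proof}

With four strands we use $A_5$, at a cost exponential in the width.

\begin{lemma}[Pentagons]\label{lem:pent}
A schedule in $A_5$ of width $r$ with $q$ rounds can be built in time
$2^{O(r)}q^{O(1)}$.
\end{lemma}

\begin{proof}
Tile the hyperbolic plane by regular right-angled pentagons. Their sides line
up into geodesics called \emph{walls}, which cross only at right angles. Two
walls that cross a common wall are disjoint, and no four walls bound a
quadrilateral. A \emph{gallery} is a sequence of tiles in which consecutive
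tiles share a side. The reflection group of the tiling is the quotient of $A_5$
by the squares of the generators. So after we fix a base tile, each word in
$A_5$ describes a gallery, in which $a^{\pm1}$ crosses a side of type $a$. A
shortest gallery crosses exactly the walls that separate its end tiles, once
each, and the words of two shortest galleries with the same ends differ by
commutations~\cite{davis}.

\smallskip\noindent\emph{The elements.}
For a tile $T$, let $h_T\in A_5$ be the positive word of a shortest gallery
from the base tile to $T$. For a wall $w$, choose a tile $T$ on the base side
of $w$ that has a side on $w$, say of type $a$. Put $g_w=h_Ta^2h_T^{-1}$.
Moving $T$ one step along $w$ multiplies $h_T$ on the right by a generator that
commutes with $a$, or by its inverse. So $g_w$ does not depend on $T$. If $w$
and $w'$ cross, one tile serves for both, and so $g_w$ and $g_{w'}$ commute.

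For a word that is trivial in the reflection group, count the crossings of its
gallery with $w$, each weighted by the exponent $\pm1$ of the generator being
read. Free cancellation and commutation preserve the count, so it defines a
homomorphism on the group of such elements. It equals $2$ on $g_w$ and $0$ on
every other $g_{w'}$. Hence~(ii) holds if the cells are distinct walls.

\smallskip\noindent\emph{Levels.}
Let $\ell$ be a wall bounding the base tile, and work in the half-plane of
$\ell$ that contains this tile. The walls $\ell_j$ that cross $\ell$ cut the
half-plane into strips, with the base tile between $\ell_0$ and $\ell_1$. Call
a wall in the half-plane \emph{free} if it misses $\ell$. A free wall crosses at
most one $\ell_j$, and its \emph{far side} is the side not containing $\ell$.
The \emph{level} of a tile is the number of free walls that have it on their far
side. In the first strip, this is the gallery distance from the base tile. Call
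a side of a tile \emph{critical} if it separates level $r-1$ from level $r$.

A free wall $w$ contains at most two critical sides. To see this, walk along
the tiles that border $w$ on its far side. The walls we cross are pairwise
disjoint. Once we enter the far side of one of them, all later ones lie in that
far side, so each later step raises the level. Symmetrically, all steps before
a step that lowers the level also lower it. At most one step, across some
$\ell_j$, keeps the level. So each level occurs at most twice.

\smallskip\noindent\emph{The gallery.}
In the first strip, the tiles along $\ell_0$ have levels $0,1,2,\dots$, so
exactly one critical side ends on $\ell_0$. The same holds for $\ell_1$. Around
a vertex inside the strip, the four tiles have levels $j,j+1,j+2,j+1$ for some
$j$. So the vertex meets either no critical side, or two that belong to a common
tile. There are finitely many critical sides in the strip, and therefore they
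contain a path from $\ell_0$ to $\ell_1$.

The tiles along this path contain a gallery without repeated tiles, whose
levels alternate between $r$ and $r-1$, from a tile of level $r$ along $\ell_0$
to one along $\ell_1$. It has at most $5^{r+1}$ tiles and can be found by
breadth-first search. Reflect it successively in $\ell_1,\dots,\ell_{q-1}$ to
get a gallery across $q$ strips. This gallery crosses free walls only at
critical sides, and so crosses each at most twice.

Extend the gallery by $r$ steps at each end, so that it begins and ends at
level~$0$. A wall crossed in the first $r$ steps meets $\ell_0$, and a wall
crossed in the last $r$ steps meets $\ell_q$, so no wall is crossed in both.
Each free wall is now crossed at most three times, and an even number of times.
It is therefore crossed twice or not at all.

\smallskip\noindent\emph{The schedule.}
The cells are the free walls that are crossed, and a cell is open while the
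gallery is on its far side. The far sides of two disjoint free walls are nested
or disjoint. So linked cells are crossing walls, which gives~(i). Let the rounds
be the strips. A cell that is open at the start of round $j$ crosses
$\ell_{j-1}$. It misses $\ell_j$, so it is closed by the end of the round, which
gives~(iii). There are $O(5^rq)$ cells, and each $g_w$ has length $O(q+r)$. \qed
\end{proof}

\subsection{The Threshold at Three Strands}\label{sec:hard}

\begin{theorem}[Hardness of Quasipositivity]\label{thm:main}
For each fixed $n\ge5$, deciding whether an $n$-braid is quasipositive is
NP-hard. Under ETH, no algorithm decides whether a $4$-braid of length $N$ is
quasipositive in time $N^{o(\log N)}$.
\end{theorem}

\begin{proof}
Take a 3SAT formula with $v$ variables and $q=O(v^3)$ clauses, and use the
embeddings of Section~\ref{sec:raag}. For $n\ge5$, apply
Lemma~\ref{lem:stacks} with $r=v$, then Lemma~\ref{lem:sat} with $b=1$, and then
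Theorem~\ref{thm:switch}. This is a polynomial-time many-one reduction.

For $n=4$, use Lemma~\ref{lem:pent} instead, with $r=b=\lceil\sqrt v\,\rceil$.
In time $2^{O(\sqrt v)}$ we obtain a braid of length $N=2^{O(\sqrt v)}$ that is
quasipositive exactly when the formula is satisfiable. An algorithm with running
time $N^{o(\log N)}$ would solve 3SAT in time $2^{o(v)}$. \qed
\end{proof}

The braid analogue of the cancellation norm is the least number of bands and
inverse bands whose product is $\beta$. It equals $e(\beta)$ exactly when
$\beta$ is quasipositive, so both lower bounds also apply to computing this
norm.

\begin{corollary}[Dichotomy]
Under ETH, quasipositivity in $B_n$ can be decided in polynomial time if and
only if $n\le3$.
\end{corollary}

\begin{proof}
Only $n=3$ needs an argument, and it is a routine consequence of Orevkov's
criterion. Write the Garside normal form of $\beta$ as $\Delta^{-p}A$ with $A$ a
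positive word. If $p\le0$, then $\beta$ is positive. Otherwise $\beta$ is
quasipositive if and only if some subsequence of $A$ represents
$\Delta^p$~\cite{ore04}. A subsequence does so exactly when it has length $3p$
and has the same image as $\Delta^p$ in
$B_3/\langle\Delta^2\rangle\cong\mathbb Z/2*\mathbb Z/3$. This group is
virtually free, so for each parity of $p$ the words with that image form a
context-free language~\cite{musch}. For each interval of $A$, each nonterminal,
and each length, the usual dynamic program decides whether the nonterminal
derives a subsequence of that interval with that length. \qed
\end{proof}

\subsection{Knots and Contact Manifolds}\label{sec:apps}

A knot is \emph{quasipositive} if it is the closure of a quasipositive braid on
any number of strands. To rule out other braids with the same closure, we use
three known results.
\begin{enumerate}
\item A quasipositive link is the closure of a quasipositive braid with the
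minimum number of strands~\cite{hayden}.
\item The \emph{twist number} $\omega\colon B_5\to\mathbb R$ is invariant under
conjugation and satisfies
$|\omega(\alpha\beta)-\omega(\alpha)-\omega(\beta)|\le1$ and
$\omega(\Delta^2\beta)=\omega(\beta)+1$. It vanishes on the subgroup
$B_4$~\cite{malyutin}.
\item There is an integer $\rho$ such that if $\omega(\beta)>\rho$, then the
closure of $\beta$ has braid index five, and every $5$-braid with the same
closure is conjugate to $\beta$~\cite{mn,ito}.
\end{enumerate}

\begin{corollary}[Quasipositive Knots]
Deciding whether a diagram represents a quasipositive knot is NP-hard, even for
knots of braid index five.
\end{corollary}

\begin{proof}
Let $\beta$ be a $5$-braid of length $N$. The positive braid
$\gamma=(\sigma_4\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3\sigma_4)^2$ lies in
$\Delta^4B_4$, so $\omega(\gamma)=2$, and $e(\gamma)=16$. Put $m=N+\rho+5$ and
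\[
 \beta'=\beta\cdot\prod_{i=1}^{m}u_i\gamma u_i^{-1}\cdot
 \prod_{i=1}^{j}u_{m+i}\,b_i\,u_{m+i}^{-1},
\]
where $j\le4$, the $b_i$ are bands of bounded length, and $u$ is the list of
long words for a bound on the size of the template. Choose the $b_i$ after $u$,
so that each merges two cycles of the permutation, until the closure of $\beta'$
is a knot.

If $\beta$ is quasipositive, so is $\beta'$. Conversely, suppose $\beta'$ is a
product of $e(\beta)+16m+j$ bands, and apply Theorem~\ref{thm:fold}. The
template has only one complete folding. By Equation~\eqref{eq:mod} with modulus
$20$, each region $\gamma$ receives at least $16$ bands and each region $b_i$ at
least one. So the region $\beta$ receives at most $e(\beta)$ bands, and $\beta$
is quasipositive.

Finally, $\omega(\beta')\ge2m-(N+m+4)>\rho$. By the first and third results
above, the closure of $\beta'$ is quasipositive if and only if $\beta'$ is. Now
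apply Theorem~\ref{thm:main}. \qed
\end{proof}

A contact $3$-manifold can be described by an \emph{open book}: a surface $S$
together with a word in Dehn twists, representing a mapping class that fixes
$\partial S$. When $S$ is planar, Wendl~\cite{wendl} proved that three
conditions are equivalent: the contact manifold is Stein fillable, it is
strongly symplectically fillable, and the mapping class is a product of
positive Dehn twists.

\begin{corollary}[Fillability]
Deciding whether an open book describes a Stein fillable contact manifold is
NP-hard, even when the page is a sphere with six holes. The same holds for
strong symplectic fillability.
\end{corollary}

\begin{proof}
Number the boundary circles $0,\dots,5$. Let $\widehat G$ be the mapping class
group of the page, and let $G$ be its quotient by the central subgroup of
boundary twists. Then $G$ is the pure mapping class group of a sphere with six
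punctures, so Section~\ref{sec:words} applies. In this proof, a \emph{band} is a
positive twist about a curve that separates $\{1,2\}$ or $\{4,5\}$ from the
other four circles. The bands form two conjugacy classes. Let $\mathcal C$
contain one band from each, and let $\sigma$ be either of them.

Capping all circles except $i$ and $j$ with disks gives a homomorphism
$d_{ij}\colon\widehat G\to\mathbb Z$. On a positive twist it equals $1$ if the
curve separates $i$ from $j$, and $0$ otherwise. The homomorphism
\[
 e=\tfrac12\,(d_{01}+d_{23}+d_{04}+d_{35}-d_{12}-d_{45}-2d_{03})
\]
equals $1$ on bands and $0$ on boundary twists, so it descends to $G$. Thus
Equation~\eqref{eq:mod} becomes an equality.

Suppose a product $\beta$ of bands and inverse bands is also a product of
positive twists about essential or boundary-parallel curves. The homomorphisms
$d_{12}$, $d_{45}$, $d_{03}$ vanish on $\beta$ and are nonnegative on each
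factor. So the curve of each factor cuts off $\{1,2\}$, $\{4,5\}$, or $\{0,3\}$.
The homomorphism $d_{01}+d_{04}-d_{14}$ vanishes on the first two types and
equals $2$ on the third. Hence every factor is a band.

Cut the page along a curve separating $\{1,2,3\}$ from $\{0,4,5\}$. Choose two
distinct curves around $\{1,2\}$ on one side, and two around $\{4,5\}$ on the
other. By Theorem~\ref{thm:koberda}, powers of these four bands generate a copy
of $A_4$ in $\widehat G$ that injects into $G$. Lemmas~\ref{lem:stacks}
and~\ref{lem:sat} turn a formula into a network whose path labels lie in this
copy, written as words in the four bands. A path label that is trivial in $G$ is
therefore trivial in $\widehat G$. The proofs of Lemma~\ref{lem:subset} and
Theorem~\ref{thm:switch} now apply with $\widehat G$ in place of $B_n$. They
produce a product $\beta$ of bands and inverse bands that is a product of bands
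exactly when the formula is satisfiable. The previous paragraph and Wendl's
theorem finish the proof. \qed
\end{proof}

\end{document}
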